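\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\begin{center}
{\Large\bf On spectral gap and strong mixing\\[1mm] for multivariate affine stochastic recursions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}

\noindent We determine when the stationary solution of $X_n=A_nX_{n-1}+B_n$ in $\R^d$, $d\ge2$, is strongly mixing. The linear parts are strongly irreducible and proximal, and no density is assumed. If the recursion preserves a measurable field of proper subspaces, all the mixing coefficients take their largest possible value $1/4$. If it does not, the transfer operator has a spectral gap on a weighted $L^p$ space, the stationary law is absolutely continuous, and the process mixes exponentially fast. The second case holds for every law which is not purely atomic, and on an open and dense set of laws, which contains finitely supported ones. The proof combines a phase space estimate with a convexity property of the information carried by Gaussian smoothings of the stationary law.

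\section{Introduction}

Let $\lambda$ be a probability on the affine group $H$ of $V=\R^d$, $d\ge2$, and let $h_n=(A_n,B_n)$, $n\in\mathbb Z$, be independent with law $\lambda$. Under contraction on average, the recursion
$$X_n=A_nX_{n-1}+B_n$$
has a unique stationary solution. We write $\rho$ for the law of $X_0$, and we study Rosenblatt's coefficients
$$\alpha_n=\sup\{|\PP(E\cap E')-\PP(E)\PP(E')|\ ;\ E\in\sigma(X_k,k\le0),\ E'\in\sigma(X_k,k\ge n)\}.$$
One always has $\alpha_n\le1/4$, and the process is strongly mixing if $\alpha_n\to0$.

The limit theory of the extremes and sums of $(X_n)$ rests on two ingredients (see \cite{DH}). The first is regular variation of $\rho$, which is known under purely geometric hypotheses \cite{Ke,GL1}. The second is mixing. It is usually obtained from Harris irreducibility, by means of a density assumption (see \cite{BDM,KP}). Without a density it can fail: Andrews \cite{An} showed that $X_n=(X_{n-1}+B_n)/2$, with Bernoulli $B_n$, is not strongly mixing. For this reason Guivarc'h and Le Page \cite{GL} based their extreme value theory on a weaker mixing property, restricted to Lipschitz functions. This leaves the question of which recursions in their class are strongly mixing, in particular in their model case where $\lambda$ has finite support.

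We answer this question. An \emph{invariant field} is a measurable map $F$ from $V$ to the Grassmannian $\Gr_k$ of $k$-dimensional subspaces, $0<k<d$, such that
$$F(Ax+B)=AF(x)\qquad\text{for }\lambda\otimes\rho\text{-a.e. }((A,B),x).$$
Irreducibility of the linear parts says that there is no constant invariant field. Our main result, Theorem \ref{main}, says that \emph{the process is strongly mixing if and only if there is no invariant field at all}. Moreover there is no intermediate behaviour: either $\alpha_n=1/4$ for all $n$, or $\alpha_n$ decays exponentially. In the second case $\rho$ has a density in $L^p$ for some $p>1$, and the transfer operator has a spectral gap on a weighted $L^p$ space. Every measurable function of $X_n$ is then exponentially mixing, so the classical limit theory for mixing sequences applies to it.

The criterion can often be decided. Mixing holds as soon as $\lambda$ is not purely atomic, however singular it may be. Mixing is also stable under weak perturbations of $\lambda$, so it holds for a dense set of finitely supported laws, although such chains are never Harris irreducible. For instance, two independent copies of Andrews' example become exponentially mixing when two shears are added to the list of maps. For finitely many matrices of norm less than $1/2$ and almost all translations, mixing holds exactly when the entropy of $\lambda$ exceeds $\chi=-\E\log|\det A_1|$.

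The spectral gap is proved by transversality in the cotangent space, an idea which goes back to Tsujii \cite{Ts}. For random diffeomorphisms, related spectral gaps appear in \cite{DD,DDZ}, and criteria for absolute continuity in \cite{BLOR,BEFR}. Our maps contract volume, and an entropy condition has to compensate exactly for this. In the converse direction, the closest earlier result is due to Hochman and Rapaport \cite[Theorem 1.5]{HR}. Using Bourgain's projection theorem, they showed that a strongly irreducible, non-conformal planar self-affine measure of dimension less than $2$ carries an invariant line field. Proposition \ref{full} below is an analogue in every dimension, with a different proof; for the recent dimension theory in $\R^d$, which we do not use, see \cite{LPZ}. We also borrow the practice of averaging blow-ups over scales (see \cite{Ho}), the link between submodularity and convexity (see \cite{Mu}), and Schmidt's link between almost invariant sets and limits of coboundaries \cite{Sc}. We make no claim about a spectral gap on $L^2(\rho)$ in the mixing case.

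Section 2 gives the hypotheses and constructs a convex function which describes $\rho$ at small scales. Section 3 proves the spectral gap. Section 4 states the results and proves the main theorem. Section 5 proves the explicit criteria, and the appendix shows that mixing is an open condition.

\section{Entropy and small scales of the stationary measure}

\subsection{\sl Hypotheses and entropies}

Let $\mu$ be the law of $A_1$, $T$ the semigroup generated by its support, and $L(\mu)$ its top Lyapunov exponent. We write $g_n=h_n\cdots h_1$, $S_n=A_n\cdots A_1$ and $\gamma(A)=\max(|A|,|A^{-1}|)$. The closed ball of radius $t$ in $V$ is $U_t$. \emph{Condition} (c) consists of four properties:

1) supp$(\lambda)$ has no fixed point in $V$;

2) $L(\mu)<0$;

3) $\E(\gamma(A_1)^\varepsilon+|B_1|^\varepsilon)<\infty$ for some $\varepsilon>0$;

4) $T$ satisfies i-p: it preserves no finite union of proper nonzero subspaces, and it contains a matrix with a unique and simple dominant eigenvalue.

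\noindent Condition (c-e) of \cite{GL} implies (c) if $|A_1^{-1}|$ has a moment of some positive order. We do not require expansion. Condition (c) is assumed unless otherwise stated; it gives $\chi>0$.

Measure the distance between hyperplanes by the sine of their angle. By 2) and Le Page's theorem (see \cite[Part A, Chapter V]{BL}), for every small $s\in]0,1]$ there are $c,C>0$ with
\begin{equation}\label{contr}
\E|S_n|^s\le Ce^{-cn},\qquad \E\,d(S_n\eta,S_n\eta')^s\le Ce^{-cn}d(\eta,\eta')^s\quad(\eta,\eta'\in\Gr_{d-1}).
\end{equation}
A function $Y_0$ of the past $(h_k)_{k\le0}$, with values in an $H$-space, is called \emph{equivariant} if its shifts satisfy $Y_n=h_nY_{n-1}$. Examples are $X_0$ and, for an invariant field, $F(X_0)$. By (\ref{contr}) there is a unique equivariant hyperplane $\eta_0$. It depends only on the $A_k$, and its law $\nu$ has no atom.

The measure $\rho$ has a moment of positive order and gives no mass to affine hyperplanes. Otherwise, among the affine subspaces of positive mass and least dimension, those of largest mass would form a finite invariant family. By 4) they would be points, and their barycentre would contradict 1).

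We write $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. Both are lower semicontinuous under weak convergence. If $Y_0$ is equivariant with law $m$, its Furstenberg entropy is
$$\En(Y)=I(h_1;Y_1)=\int\KL(hm\,\|\,m)\,d\lambda(h).$$
The chain rule gives $I(h_1,\dots,h_n;Y_n)=n\En(Y)$. A \emph{coboundary} for a shift $\theta$ is a function $b\circ\theta-b$ with $b$ measurable. An integrable coboundary has mean zero.

\begin{lem}\label{factor}
Let $Y_0,Y_0'$ be equivariant, with $Y_0'$ a function of $Y_0$ and $\En(Y')<\infty$. Then $\En(Y)\ge\En(Y')$, with equality if and only if $Y_0$ is a function of $Y'_0$. In particular $\En(\eta)>0$, and $\En(F(X))>0$ for every invariant field $F$.
\end{lem}

\begin{proof}
We have $n(\En(Y)-\En(Y'))=I(h_{1-n},\dots,h_0;Y_0\,|\,Y_0')$. If this vanishes for all $n$ then, given $Y_0'$, the variable $Y_0$ is independent of the past, hence of itself. The converse is clear. For the last assertion take $Y'$ constant and use irreducibility.
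\end{proof}

\subsection{\sl Gaussian information}

Let $m$ be a probability on $\R^q$ with a logarithmic moment, and let $\Sigma$ be positive definite. Put
$$\iota_m(x,\Sigma)=\KL\big(\N(x,\Sigma)\,\|\,m*\N(0,\Sigma)\big),\qquad \I_m(\Sigma)=\int\iota_m(x,\Sigma)\,dm(x).$$
The function $\iota_m$ is locally bounded, and $\I_m(\Sigma)=I(Y;Y+Z_\Sigma)<\infty$ for independent $Y\sim m$ and $Z_\Sigma\sim\N(0,\Sigma)$. Adding noise decreases relative entropy and increases differential entropy. Hence $\iota_m(x,\cdot)$ is decreasing, and
\begin{equation}\label{lip}
0\le\I_m(\Sigma)-\I_m(\Sigma')\le\tfrac12\log(\det\Sigma'/\det\Sigma)\qquad(\Sigma\le\Sigma').
\end{equation}

For $\Gamma\in GL_q(\R)$ and $u\in\R^q$, put $\Sigma_\Gamma(u)=\Gamma\,{\rm diag}(e^{-2u_i})\,\Gamma^T$ and $f(u)=\I_m(\Sigma_\Gamma(u))$. Recall that the precisions (inverse covariances) of independent Gaussian observations add. Let $a,b\in\R_+^q$ have disjoint supports, and let $O$ be an observation of $Y$ with noise covariance $\Sigma_\Gamma(u)$. Let $O_a$ and $O_b$ be further independent observations of the coordinates of $\Gamma^{-1}Y$ in the two supports, which raise $u$ to $u+a$ and to $u+b$. Then
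\begin{equation}\label{sub}
\begin{split}
f(u+a)+f(u+b)-f(u)-f(u+a+b)&=I(Y;O_a|O)-I(Y;O_a|O,O_b)\\
&=I(O_a;O_b|O)\ge0.
\end{split}
\end{equation}

\begin{lem}\label{upper}
$\En(X)\le\chi$, with equality if $\rho$ is absolutely continuous.
\end{lem}

\begin{proof}
For a standard Gaussian $Z$, the chain rule gives
\begin{equation}\label{chain}
I(h_1,\dots,h_n;X_n+rZ)=\I_\rho(r^2I)-\E\,\I_\rho(r^2S_n^{-1}S_n^{-T}).
\end{equation}
Both covariances dominate $r^2\max(1,|S_n|)^{-2}I$. By (\ref{lip}) the right side is at most $n\chi+d\,\E\log^+|S_n|$. Let $r\to0$, divide by $n$ and let $n\to\infty$.

If $\rho$ has a density $f$, then
$$\log\frac{d(h_1\rho)}{d\rho}(X_1)+\log|\det A_1|=\log f(X_0)-\log f(X_1)$$
is an integrable coboundary, which gives equality.
\end{proof}

\begin{lem}\label{change}
Let $\phi$ be a diffeomorphism between open subsets of $\R^q$, with $m$ carried by its domain. Assume $\KL(\phi m\|\tilde m)<\infty$ and put $f=d(\phi m)/d\tilde m$. Then, as $r\to0$,
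$$\iota_{\tilde m}\big(\phi x,r^2\phi'(x)\Sigma\phi'(x)^T\big)-\iota_m(x,r^2\Sigma)\longrightarrow\log f(\phi x)$$
in $L^1(m)$ on each compact subset of the domain. If $\phi$ is affine, the convergence holds in $L^1(m)$.
\end{lem}

\begin{proof}
We may take $\Sigma=I$. For affine $\phi$ we may also take $\phi={\rm id}$. The difference is then $\E\log f_r(x+rZ)$, where $f_r$ is the density of $m*\N(0,r^2I)$ with respect to $\tilde m*\N(0,r^2I)$. Both $f(x)$ and $f_r(x+rz)$ are probability densities for $\tilde m\otimes\N(0,I)$. Their relative entropy is
$$D_r=\KL(m\|\tilde m)-\KL\big(m*\N(0,r^2I)\,\|\,\tilde m*\N(0,r^2I)\big),$$
which tends to $0$ by lower semicontinuity. By the Pinsker--Barron inequality \cite{Ba}, the mean of $|\log(f/f_r)|$ under $m\otimes\N(0,I)$ is at most $D_r+\sqrt{2D_r}$. This settles the affine case.

In general, cut the compact set into finitely many pieces $E$, each contained in a ball on which $\phi$ is an affine map composed with a map $\phi_0$ such that $\phi_0-{\rm id}$ is $\epsilon$-Lipschitz. Let $m_E$ be $m$ conditioned on $E$. Apply the first case to the pairs $(m_E,m)$ and $(\phi m_E,\tilde m)$. This produces the term $\log f\circ\phi$, and leaves us to compare $m_E$ with $\phi m_E$. By monotonicity and (\ref{lip}), replacing $\phi'(x)$ by the linear part of the affine map costs $O(\epsilon)$ in $L^1(m_E)$. It remains to show that
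$$\iota_{\phi_0m_E}(\phi_0x,r^2I)-\iota_{m_E}(x,r^2I)=O(\epsilon)\quad\text{in }L^1(m_E).$$
With $v=(x'-x)/r$ we have
$$\iota_{m_E}(x,r^2I)=-\E\log\int\exp(\langle v,Z\rangle-|v|^2/2)\,dm_E(x').$$
Applying $\phi_0$ changes $v$ by at most $\epsilon|v|$. By Jensen's inequality, the difference is at most the mean of $\epsilon|v||Z|+2\epsilon|v|^2$, where $x'$ is drawn from the posterior law given $x+rZ$. When $x\sim m_E$, both $Z$ and $Z-v$ are standard Gaussian. So the positive part of the difference is $O(\epsilon)$ in $L^1(m_E)$. The same argument with $\phi_0^{-1}$ bounds the negative part.
\end{proof}

\subsection{\sl Averaging over scales}

We consider three systems, each attaching to $x\in V$ a point $y(x)$ and a measure $m_x$. The last two are used only when an invariant field $F$ is given.

\smallskip
System 1: $y(x)=x$ and $m_x=\rho$.

System 2: $y(x)=x$, and $m_x$ is the conditional law of $X_0$ given $F(X_0)=F(x)$.

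System 3: $y(x)=F(x)$, and $m_x$ is the law of $F(X_0)$.
\smallskip

\noindent In system 3 we identify an affine chart of $\Gr_k$ of full measure with a Euclidean ball, by a diffeomorphism. In each system, let $D=D(h,x)$ be the derivative of $h$ at $y(x)$, and put
$$\iota(x,\Sigma)=\iota_{m_x}(y(x),\Sigma),\qquad \ell(h,x)=\log\frac{d(hm_x)}{dm_{hx}}(y(hx)).$$
A superscript indicates the system. By Lemma \ref{upper} and disintegration, the $\ell^i$ are defined and $\lambda\otimes\rho$-integrable, and
\begin{equation}\label{add}
\ell^1=\ell^2+\ell^3,\qquad \E\,\ell^3(h_1,X_0)=\En(F(X)).
\end{equation}
For $\rho(E)>0$, let $\I_E(\Sigma)$ be $I(y(X);y(X)+Z_\Sigma)$ for $X\sim\rho_E$, taken conditionally on $F(X)$ in system 2.

\begin{prop}\label{Phi}
There are probabilities $\kappa_j$, each a convex combination of uniform laws on intervals $[0,n]$ with $n\ge j$, with the following property. In each system put $a_j(x,\Sigma)=\int\iota(x,e^{-2t}\Sigma)\,d\kappa_j(t)$. Then
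$$\Phi_x(\Sigma)=\lim_j\big(a_j(x,\Sigma)-a_j(x,I)\big)$$
exists for a.e.\ $x$ and all $\Sigma$, and
\begin{equation}\label{loc}
\int_E\Phi_x(\Sigma)\,d\rho(x)=\rho(E)\lim_j\int\big(\I_E(e^{-2t}\Sigma)-\I_E(e^{-2t}I)\big)\,d\kappa_j(t).
\end{equation}
Moreover:

a) $\Phi_x$ satisfies (\ref{lip}), and $\Phi^1_x-\Phi^2_x$ is decreasing.

b) $\Phi_x(e^{-2s}\Sigma)=\Phi_x(\Sigma)+s\delta(x)$ for some function $\delta$.

c) For every $\Gamma$, the function $f(u)=\Phi_x(\Sigma_\Gamma(u))$ is convex. If it is affine on a line of direction $s\in\R^q$, then $\partial_i\partial_jf=0$, as a distribution, whenever $s_i\ne s_j$.

d) For every $\Sigma$, in $\lambda\otimes\rho$-measure,
$$a_j(hx,I)-a_j(x,I)\longrightarrow\ell(h,x)+\Phi_x(\Sigma)-\Phi_{hx}(D\Sigma D^T).$$
In particular the right side does not depend on $\Sigma$.
\end{prop}

\begin{proof}
Apply Lemma \ref{change} with $\phi={\rm id}$, fibre by fibre and with dominated convergence in system 2. It shows that $\int_E\iota(x,r^2\Sigma)\,d\rho-\rho(E)\I_E(r^2\Sigma)$ has, as $r\to0$, a finite limit independent of $\Sigma$. By (\ref{lip}), the functions
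$$\frac1n\int_0^n\big(\iota(x,e^{-2t}\Sigma)-\iota(x,e^{-2t}I)\big)\,dt$$
are bounded in $L^1(\rho)$, and their integrals over any $E$ are asymptotically at most $C_\Sigma\rho(E)$ in absolute value. Along a free ultrafilter they therefore converge weakly in $L^1(\rho)$ to a bounded function.

Mazur's lemma and a diagonal argument give $\kappa_j$ for which the convergence holds in $L^1$ and almost everywhere, for all systems and all $\Sigma$ in a countable dense set. Since $E$ is arbitrary, the limit satisfies (\ref{lip}) almost everywhere. Monotonicity then extends the convergence to all $\Sigma$, and (\ref{loc}) follows.

The rest of a) holds because $\I_E^1(\Sigma)-\I^2_E(\Sigma)=I(F(X);X+Z_\Sigma)$ is decreasing. The $\kappa_j$ are asymptotically translation invariant, so $\Phi_x(e^{-2s}\Sigma)-\Phi_x(e^{-2s}I)=\Phi_x(\Sigma)$. This gives b).

For c), mollify $f$. By (\ref{sub}) and (\ref{loc}) we have $\partial_i\partial_jf\le0$ for $i\neq j$, and by b) the rows of the Hessian sum to zero. Thus
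$$f''(s,s)=\sum_{i<j}(-\partial_i\partial_jf)(s_i-s_j)^2\ge0.$$
A convex function which is affine on one line is affine on all parallel lines, so c) follows.

Finally, Lemma \ref{change} gives $a_j(hx,D\Sigma D^T)-a_j(x,\Sigma)\to\ell(h,x)$ in measure, which is d).
\end{proof}

\section{A spectral gap property in $L^p$}

Let $hf$ denote the density of the image of $f\,dx$ by $h$, and put $\mathcal Lf=\E(h_1f)$. For $p>1$ and $N>d$, let $L^p_N\subset L^1$ be the space with norm
$$\|f\|=\Big(\int|f(x)|^p(1+|x|)^{N(p-1)}dx\Big)^{1/p}.$$
We say that $\mathcal L$ has a \emph{spectral gap} if it is bounded on some $L^p_N$ and there are $C$ and $r<1$ with $\|\mathcal L^kf\|\le Cr^k\|f\|$ whenever $\int f=0$.

Let $Y$ be $X$ or $(X,\eta)$. A \emph{normalized function} for $Y$ is a function
$$\varphi(h,y)=\psi(h,y)-\log\int e^{\psi(h',y)}d\lambda(h')$$
with $\psi$ bounded and Lipschitz. We put $\langle\varphi\rangle=\E\varphi(h_1,Y_1)$. The Donsker--Varadhan formula and Jensen's inequality give $\sup_\varphi\langle\varphi\rangle\ge\En(Y)$.

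\begin{thm}\label{gap}
Assume properties 2), 3) of condition (c), and (\ref{contr}) with rate $c$. Let $\hat\varphi$ be a normalized function for $(X,\eta)$, with $|\hat\varphi|\le M$ and $\Delta=\langle\hat\varphi\rangle-\chi>0$. If $\En(X)>\chi-c\Delta/(4M)$, then $\mathcal L$ has a spectral gap. In particular this holds if $\En(X)=\chi<\En(X,\eta)$.
\end{thm}

We need two lemmas. The first bounds the number of overlaps in phase space, and the second turns this into an $L^2$ estimate at high frequency.

\begin{lem}\label{count}
There are $\epsilon,\beta>0$, numbers $\pi_n>0$, compact sets $\W_n\subset H^n$ with $\PP(\W_n)\to1$, and open cones $\mathcal C=\mathcal C(h_1,\dots,h_n)\subset V$ such that the following holds for large $n$. Put $R_n=e^{\epsilon n}$, $J_n=e^{(\chi+\epsilon)n}$ and $\W_n(z)=\W_n\cap\{|g_n^{-1}z|\le3R_n\}$.

a) On $\W_n$ we have $|g_n0|\le n$, $|S_n|\le R_n^{-1}$ and $|\det S_n|^{-1}\le J_n$.

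b) For all $z\in V$ and $\xi\ne0$,
$$\PP(\xi\notin\mathcal C)\le\pi_n,\qquad J_n\pi_n\PP(\W_n(z))\le e^{-3\beta n},\qquad J_n\PP(\W_n(z),\,S_n^T\xi\in\mathcal C)\le e^{-3\beta n}.$$
\end{lem}

\begin{proof}
Put $\delta=\Delta/(4M)$, and choose a normalized function $\varphi$ for $X$ with $\langle\varphi\rangle>\chi-c\delta$. Fix a hyperplane $\eta^*$ and let
$$\mathcal C=\{\xi\ne0\ ;\ d(S_k\xi^\perp,S_k\eta^*)<1/n\text{ for }\delta n\le k\le n\}.$$
By (\ref{contr}) we can take $\pi_n=Cne^{-c\delta n}$.

Let $\epsilon$ be small. On $\W_n$ we require a), the bounds $|S_k|\le R_n^{-2}$ for $3\epsilon n/|L(\mu)|\le k\le n$, and
$$\sum_{k=1}^n\varphi(h_k,g_k0)\ge n(\langle\varphi\rangle-\epsilon),\qquad\sum_{k=1}^n\hat\varphi(h_k,g_k0,S_k\eta^*)\ge n(\langle\hat\varphi\rangle-\epsilon).$$
The probability of these conditions tends to $1$, by the Furstenberg--Kesten theorem, the ergodic theorem and (\ref{contr}).

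Fix a terminal point $y_n$ and define $y_{k-1}=h_k^{-1}y_k$. Integrating successively in $h_1,h_2,\dots$ gives, for any normalized function,
\begin{equation}\label{one}
\E\exp\sum_{k=1}^n\varphi(h_k,y_k)=1.
\end{equation}
Take $y_n=z$. On $\W_n(z)$ we have $|y_k-g_k0|\le3/R_n$ for all but $O(\epsilon n)$ indices. Hence (\ref{one}) and Markov's inequality give
$$\PP(\W_n(z))\le e^{-n(\langle\varphi\rangle-O(\epsilon))}.$$
Now use $\hat\varphi$ and $y_n=(z,\xi^\perp)$. The hyperplane at time $0$ is $(S_n^T\xi)^\perp$. If $S_n^T\xi\in\mathcal C$, its trajectory is within $1/n$ of that of $\eta^*$ from time $\delta n$ on. Hence
$$\PP(\W_n(z),\,S_n^T\xi\in\mathcal C)\le e^{-n(\langle\hat\varphi\rangle-2M\delta-O(\epsilon))}=e^{-n(\chi+\Delta/2-O(\epsilon))}.$$
For small $\epsilon$ and $\beta$ we obtain b).
\end{proof}

\begin{lem}\label{L2}
Let $\mathcal Gf=\E(1_{\W_n}\,g_nf)$. For each large $n$ there is a smooth probability density $\omega$, supported in $U_1$, such that $\|\mathcal G(f-f*\omega)\|_2\le e^{-\beta n}\|f\|_2$ for all $f$ supported in $U_{2R_n}$.
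\end{lem}

\begin{proof}
Choose a real $\psi\in C_c^\infty(V)$ with $\|\psi\|_2=1$, such that $\psi_S=|\det S|^{1/2}\psi\circ S$ is supported in $U_1$ for all values $S$ of $S_n$ on $\W_n$. The transform
$$T_\psi f(z,\xi)=\int f(x)\psi(x-z)e^{-2\pi i\langle\xi,x\rangle}dx$$
is an isometry into $L^2(V\times V)$, and $\int|T_\psi f(z,\xi)|^2dz=(|\hat f|^2*|\hat\psi|^2)(\xi)$. If $g$ has linear part $S$, then
$$|T_\psi(gf)(z,\xi)|=|\det S|^{-1/2}\,|T_{\psi_S}f(g^{-1}z,S^T\xi)|,$$
and $(z,\xi)\mapsto(g^{-1}z,S^T\xi)$ preserves Lebesgue measure.

Put $f_1=f-f*\omega$. Only words in $\W_n(z)$ contribute to $T_\psi\mathcal Gf_1(z,\xi)$. Split them according to whether $S_n^T\xi\in\mathcal C$, apply the Cauchy--Schwarz inequality to each part, and integrate in $(z,\xi)$. Lemma \ref{count} gives
$$\|\mathcal Gf_1\|_2^2\le2e^{-3\beta n}\Big(\|f_1\|_2^2+\pi_n^{-1}\int|\hat f_1|^2\,b\Big),\qquad b(\xi)=\E\int1_{\{\xi+\xi'\notin\mathcal C\}}|\hat\psi_{S_n}(\xi')|^2d\xi'.$$
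Since $\mathcal C$ is an open cone, Fatou's lemma, applied along sequences with convergent direction, gives $\limsup_{|\xi|\to\infty}b(\xi)\le\pi_n$. If $\omega$ is concentrated enough near $0$, then $|1-\hat\omega|^2b\le5\pi_n$ everywhere. Thus $\|\mathcal Gf_1\|_2^2\le18e^{-3\beta n}\|f\|^2_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Fix $N>d$ with $N\epsilon>\chi+\epsilon+\beta$, and $K$ with $e^{-\beta K}=1/10$. For large $n$ define $p$ by $1-1/p=\vartheta=K/n$. For $g\in H$ with linear part $S$,
\begin{equation}\label{norm}
\|gf\|\le\Big(|\det S|^{-1}\sup_{x\in{\rm supp}f}\frac{(1+|gx|)^N}{(1+|x|)^N}\Big)^{\vartheta}\|f\|.
\end{equation}
Put $Q=\max(1,|\det A_1|^{-1})(1+|A_1|+|B_1|)^N$, which has a moment of positive order. By (\ref{norm}), $\mathcal L$ is bounded on $L^p_N$ for large $n$, and
$$\|\mathcal L^n-\mathcal G\|\le(1-\PP(\W_n))^{1/2}\,(\E Q^{2K/n})^{n/2}\longrightarrow0.$$

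Let $\zeta:V\to[0,1]$ be Lipschitz, equal to $1$ on $U_{R_n}$ and supported in $U_{2R_n}$. We write
$$f=(1-\zeta)f+\big(\zeta f-(\zeta f)*\omega\big)+(\zeta f)*\omega$$
and apply $\mathcal G$ to each term.

For the first term, (\ref{norm}) gives the factor $\big(J_n((n+2)/R_n)^N\big)^\vartheta\le1/10$.

For the second term, the operator has norm at most $2$ on $L^1$, and at most $e^{-\beta n}$ on $L^2$. Its images are supported in $U_{n+3}$. The Riesz--Thorin theorem gives the factor $2e^{-2\beta K}(n+4)^{N\vartheta}$, which tends to $1/50$.

The third term is bounded by $C_n|f|_*$, where $|f|_*$ is the supremum of $|\int f\phi|$ over $1$-Lipschitz functions $\phi$ with $|\phi|\le1$. So we can fix $n$, and with it $p$, such that
\begin{equation}\label{DF}
\|\mathcal L^nf\|\le\tfrac12\|f\|+C|f|_*.
\end{equation}
If $\int f=0$ and $s$ is small, then $|\mathcal L^kf|_*\le2\,\E|S_k|^s\int|x|^s|f(x)|\,dx\le C'e^{-c'k}\|f\|$, by H\"older's inequality and (\ref{contr}). Iterating (\ref{DF}) completes the proof.
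\end{proof}

\begin{cor}\label{gapmix}
If $\mathcal L$ has a spectral gap on $L^p_N$, then $\rho$ has a density in $L^p_N$ and $\alpha_n$ decays exponentially.
\end{cor}

\begin{proof}
For a probability density $f_0\in L^p_N$, the sequence $\mathcal L^kf_0$ is Cauchy. Its limit $f$ is the density of $\rho$. By the Markov property,
$$\alpha_n\le\sup_E\|\mathcal L^n((1_E-\rho(E))f)\|_1\le Cr^n\|f\|.\qedhere$$
\end{proof}

\section{The mixing dichotomy}

\subsection{\sl Statements of results}

\begin{thm}\label{main}
Let $d\ge2$ and assume condition (c). The following are equivalent.

(i) $\alpha_n<1/4$ for some $n\ge1$.

(ii) $\alpha_n\le Cr^n$ for some $C$ and some $r<1$.

(iii) There is no invariant field.

(iv) $\En(X)=\chi<\En(X,\eta)$.

(v) $\rho$ is absolutely continuous, and $\eta_0$ is not a function of $X_0$.

(vi) $\mathcal L$ has a spectral gap on some space $L^p_N$.
\end{thm}

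In particular, a singular $\rho$ always carries an invariant field, and the process is then never strongly mixing. We say that $\lambda$ is \emph{mixing} if (ii) and (vi) hold.

\begin{cor}\label{diffuse}
If $\lambda$ satisfies (c) and is not purely atomic, then it is mixing.
\end{cor}

\begin{cor}\label{typical}
If $\lambda=\sum p_i\delta_{(M_i,b_i)}$ satisfies (c) and is mixing, then
\begin{equation}\label{thr}
-\sum p_i\log p_i>-\sum p_i\log|\det M_i|.
\end{equation}
Conversely, fix finitely many positive weights $p_i$ and matrices $M_i$ with $|M_i|<1/2$, satisfying i-p and (\ref{thr}). Then $\lambda$ is mixing for Lebesgue almost every choice of the $b_i$.
\end{cor}

\begin{cor}\label{example}
Let $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The uniform law on the six maps $x\mapsto Mx$, $x\mapsto M^Tx$ and $x\mapsto(x+b)/2$, $b\in\{0,1\}^2$, is mixing.
\end{cor}

This last law also satisfies (c-e), since $MM^T$ has spectral radius greater than $1$. So its stationary measure has a power tail.

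\subsection{\sl Coboundaries and convex functions}

\begin{lem}\label{closed}
Assume (i). If $f_j:V\to\R$ are measurable and $f_j(X_1)-f_j(X_0)$ converges in probability, then the limit has the form $b(X_1)-b(X_0)$.
\end{lem}

\begin{proof}
Call $t\in[0,1]$ attainable if there are sets $E_j$ with $\rho(E_j)\to t$ and $\PP(1_{E_j}(X_0)\ne1_{E_j}(X_1))\to0$. By ergodicity, $1_{E_j}$ then converges weakly to the constant $t$. Taking complements, and intersections $E_j\cap E'_{j'}$ with $j'$ much larger than $j$, we see that the attainable numbers form a closed set which is stable under products and under $t\mapsto1-t$. If it met $]0,1[$, it would contain $1/2$, and then $\alpha_n=1/4$ for all $n$. So only $0$ and $1$ are attainable.

Suppose first that the limit is $0$, and subtract from $f_j$ a median. If $\rho(f_j\ge\epsilon)\ge\epsilon$ along a subsequence, Fubini's theorem provides $t_j\in]0,\epsilon[$ for which the sets $\{f_j>t_j\}$ give an attainable number in $[\epsilon,1/2]$. The same applies to $-f_j$. Hence $f_j\to0$ in measure.

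In general, apply this to $f_j-f_{j'}$ with $j,j'\to\infty$. It shows that $(f_j)$ is Cauchy in the complete space $L^0(\rho)/\R$.
\end{proof}

Next we put the linear cocycle in diagonal form. The Zariski closure of $T$ is a group; let $G$ be its Zariski identity component. It acts irreducibly, so it is reductive. Its centre commutes with a proximal element, hence consists of real scalars. Since $\chi\ne0$, it contains all positive scalars.

An \emph{excursion} is the word $(h_1,\dots,h_\tau)$, where $\tau$ is the first $n\ge1$ with $S_n\in G$. Let $(\Omega,\theta)$ be the two-sided shift of independent excursions, and let $A(\omega)$ be the linear part of the first excursion. The definition of an excursion is unchanged if the word is scanned from its other end. Therefore the past of $\omega$ is again a sequence of independent letters with law $\lambda$, and $(X_0,\eta_0)$ has the same law as before. The law of $A$ is Zariski dense in $G$ and satisfies 3) (see \cite[Chapter 5]{BQ}).

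For such a law we use the following results from \cite[Chapters 10 and 13]{BQ}. Let $\mathfrak a$ be a Cartan subspace of the Lie algebra $\mathfrak g$, and let $P^\pm$ be opposite minimal parabolic subgroups. There is an equivariant random flag in $G/P^+$ which depends on the past, and one in $G/P^-$ which depends on the future. Their laws give no mass to proper subvarieties. The Iwasawa cocycle satisfies the law of large numbers and the central limit theorem, and the support of the limiting Gaussian law contains $\mathfrak a\cap[\mathfrak g,\mathfrak g]$. For $SL_d$ this last fact is due to Goldsheid and Guivarc'h \cite{GG}.

In a suitable basis, a maximal compact subgroup of $G$ is orthogonal and $\mathfrak a$ is diagonal. We regard $\mathfrak a$ as a subspace of $\R^d$; it contains $\mathbf 1=(1,\dots,1)$. The dual representation is proximal, so the lowest weight is simple, and we place it last.

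\begin{lem}\label{diag}
There is a measurable $\Gamma:\Omega\to GL_d(\R)$ such that
$$\Gamma(\theta\omega)^{-1}A(\omega)\Gamma(\omega)=m(\omega)\,{\rm diag}(e^{\sigma(\omega)}),$$
where $\sigma(\omega)\in\mathfrak a$, and $m(\omega)$ is orthogonal and commutes with $\mathfrak a$. Moreover:

a) If $p\in\mathfrak a^*$ and $p(\sigma)$ is a coboundary, then $p=0$.

b) The first $d-1$ columns of $\Gamma$ span $\eta_0$. The line $W$ spanned by the last column is independent of the past, and lies in any given proper subspace with probability $0$.

c) If $F$ is an invariant field, then $\Gamma^{-1}F(X_0)$ is stable under $\mathfrak a$.
\end{lem}

\begin{proof}
The two flags are independent, hence almost surely opposite. They define an equivariant point of $G/(P^+\cap P^-)$. A measurable lift, composed with the basis above, gives $\Gamma$. The Iwasawa decomposition of the lift shows that $\sigma$ is cohomologous to the Iwasawa cocycle evaluated at the past flag.

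If $p(\sigma)$ is a coboundary, its Birkhoff sums are tight. Then $p$ vanishes on the Lyapunov vector and on $\mathfrak a\cap[\mathfrak g,\mathfrak g]$. The latter is the traceless part of $\mathfrak a$, and the Lyapunov vector has negative trace. This proves a).

The group $P^+$ preserves the span of the first $d-1$ basis vectors, and $P^-$ preserves the last coordinate line. So b) follows from the uniqueness of $\eta_0$ and from strong irreducibility.

For c), decompose a Pl\"ucker vector of $\Gamma^{-1}F(X_0)$ according to the weights of $\mathfrak a$. By ergodicity, the set of weights which occur is constant. If $p$ and $p'$ both occur, the logarithm of the ratio of the norms of the two components shows that $(p-p')(\sigma)$ is a coboundary. So only one weight occurs.
\end{proof}

For $u\in\mathfrak a$ we have
\begin{equation}\label{flat}
A(\omega)\,\Sigma_{\Gamma(\omega)}(u)\,A(\omega)^T=\Sigma_{\Gamma(\theta\omega)}(u-\sigma(\omega)).
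\end{equation}

\begin{lem}\label{affine}
Let $f_\omega:\mathfrak a\to\R$ be a measurable family of convex functions such that $f_{\theta\omega}(u-\sigma(\omega))=f_\omega(u)+c(\omega)$ for some function $c$. Then $f_\omega$ is affine, and its linear part does not depend on $\omega$.
\end{lem}

\begin{proof}
For $p\in\mathfrak a^*$ put $b_p(\omega)=\inf(f_\omega-p)$. Then $b_p\circ\theta=b_p+p(\sigma)+c$. The convex set $\{p\ ;\ b_p(\omega)>-\infty\}$ contains all subgradients of $f_\omega$ and is $\theta$-invariant. By ergodicity its closure, and hence its relative interior, is constant. For $p,p'$ in this relative interior, $(p-p')(\sigma)$ is a coboundary. By Lemma \ref{diag} a), the set is a single point.
\end{proof}

\subsection{\sl An invariant field prevents mixing}

We compute the Radon--Nikodym cocycle of $\rho$ in two ways: directly, and through the fibration given by $F$. Under (i), the two results are incompatible.

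\begin{prop}\label{nofield}
Property (i) implies (iii).
\end{prop}

\begin{proof}
Suppose that $F$ is an invariant field. Apply Lemma \ref{closed} to Proposition \ref{Phi} d). After adding to $\Phi^i_x$ a function of $x$ alone, we have in each of the three systems
\begin{equation}\label{equiv}
\Phi^i_{hx}(D\Sigma D^T)=\Phi^i_x(\Sigma)+\ell^i(h,x).
\end{equation}

A covariance $\Sigma$ on $V$ defines a Euclidean structure. It therefore induces a covariance $\Sigma^F$ on the tangent space ${\rm Hom}(F,V/F)$ of $\Gr_k$ at $F$. This construction commutes with $GL(V)$, and $(t\Sigma)^F=\Sigma^F$ for $t>0$. For $u\in\mathfrak a$ put
$$f^1_\omega(u)=\Phi^1_{X_0}(\Sigma_\Gamma(u)),\qquad f^2_\omega(u)=\Phi^2_{X_0}(\Sigma_\Gamma(u)),\qquad f^3_\omega(u)=\Phi^3_{X_0}\big(\Sigma_\Gamma(u)^{F(X_0)}\big).$$

The first two functions are convex by Proposition \ref{Phi} c). For the third, use Lemma \ref{diag} c). We can rotate the columns of $\Gamma$ within each weight space, which does not change $\Sigma_\Gamma(u)$, so that $F(X_0)$ is spanned by some of them. In the associated basis of ${\rm Hom}(F,V/F)$, the induced covariance is diagonal, with entries $e^{-2(u_j-u_i)}$. So $f^3_\omega$ is convex too.

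By (\ref{flat}), (\ref{equiv}) and Lemma \ref{affine}, each $f^i_\omega$ is affine with constant linear part $p^i$. By (\ref{add}), $(p^1-p^2-p^3)(\sigma)$ is a coboundary, so $p^1=p^2+p^3$. Since $p^3(\mathbf 1)=0$, we get $\delta^1=\delta^2$.

Thus $\Phi^1_x-\Phi_x^2$ is invariant under $\Sigma\mapsto t\Sigma$. It is also decreasing, so it does not depend on $\Sigma$. By (\ref{equiv}), $\ell^3=\ell^1-\ell^2$ is then a coboundary. Hence $\En(F(X))=0$, which contradicts Lemma \ref{factor}.
\end{proof}

\subsection{\sl Maximal entropy in the absence of invariant fields}

\begin{prop}\label{full}
If there is no invariant field, then $\En(X)=\chi$.
\end{prop}

We use only system 1. Let $X\sim\rho$, $t\sim\kappa_j$ and $\xi\sim\N(0,I)$ be independent, and put $O=X-e^{-t}\xi$. Let $\Pi_j$ be the conditional law of $\xi$ given $(t,O)$. It is a blow-up of $\rho$, multiplied by a Gaussian weight. Since $\E\Pi_j=\N(0,I)$, we may assume that $(X,\xi,\Pi_j)$ converges in law to some $(X,\xi,\Pi)$. Given $\Pi$, the variable $\xi$ has law $\Pi$. Two lemmas will allow us to identify $\Pi$.

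\begin{lem}\label{nodirac}
Almost surely, $\Pi$ is not a Dirac mass.
\end{lem}

\begin{proof}
Let $n(t)$ be the first $n$ with $|A_1\cdots A_n|\le e^{-t}$. Let $g=h_1\cdots h_{n(t)}$, with linear part $S$. Take $X',X''$ of law $\rho$, independent of each other and of the rest, and realize $X$ as $gX'$. Given $t$, the variable $\tilde X=gX''$ also has law $\rho$. Put $v=e^t(\tilde X-X)$. Then $|v|\le|X''-X'|$, so we may include $v$ in the convergence.

The set of $t$ for which $n(t)=k$ and $|S|<e^{-t-K}$ has length at most $(\log|A_k^{-1}|-K)^+$. Also $\E\,n(t)=O(1+t)$ by (\ref{contr}). Wald's identity and the form of $\kappa_j$ give, uniformly in $j$,
$$\PP(e^t|S|<e^{-K})\le C\,\E(\log|A_1^{-1}|-K)^+.$$
This tends to $0$ as $K\to\infty$. Since $\rho$ gives no mass to affine hyperplanes, $v\ne0$ almost surely in the limit.

We have $O=\tilde X-e^{-t}(\xi+v)$. Given all the other variables, $\xi+v$ has law $\N(v,I)$. On $\{|v|,|\xi|<K\}$ its density is at most $C_K$ times that of $\N(0,I)$. So on this event the law of $(\Pi_j,\xi+v)$ is at most $C_K$ times the law of $(\Pi_j,\xi)$. This bound passes to the limit. Hence the distinct points $\xi$ and $\xi+v$ both lie in supp$(\Pi)$.
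\end{proof}

We now realize $X$ as $X_0(\omega)$, with $\Pi$ conditionally independent of $\omega$ given $X_0$.

\begin{lem}\label{product}
Almost surely, $\tau(dv)=e^{|v|^2/2}\,\Pi(dv)$ is a product measure for the decomposition $V=\eta_0\oplus W$.
\end{lem}

\begin{proof}
Let $a=(1,\dots,1,0)$ and $b=(0,\dots,0,1)$. For a basis $\Gamma$, and $f(u)=\Phi_x(\Sigma_\Gamma(u))$, put
$$\Delta_x(\Gamma)=f(a)+f(b)-f(0)-f(a+b).$$
This is continuous in $\Gamma$, and unchanged when $\Gamma$ is multiplied by a scalar. For $x=X_0$ and $\Gamma=\Gamma(\omega)$, the function $f$ is affine on $\mathfrak a$, by Proposition \ref{Phi} d), (\ref{flat}) and Lemma \ref{affine}. Some $s\in\mathfrak a$ satisfies $s_d\ne s_i$ for all $i<d$. So Proposition \ref{Phi} c) gives $\Delta_{X_0}(\Gamma(\omega))=0$.

Let $|\Gamma|<1$, and let $v$ have a given law $\pi$. Make independent Gaussian observations of $v$: first $O'$, with precision $(\Gamma\Gamma^T)^{-1}-I$, and then $O_a$ and $O_b$ as in (\ref{sub}) with $u=0$. Let $R(\pi,\Gamma)$ be the $L^1$ distance between the joint density $p(o',o_a,o_b)$ and $p(o',o_a)p(o',o_b)/p(o')$. It is bounded, and it is continuous in $(\pi,\Gamma)$ by Scheff\'e's lemma.

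Apply (\ref{sub}) to $\rho_E$ and the basis $e^{-t}\Gamma$, splitting the first observation into $O$ and $O'$. By Pinsker's inequality, the left side is at least the mean of $\frac12R^2$ at the posterior law of $\xi$. For $\rho_E$ this posterior differs from $\Pi_j$ by $\PP(X\notin E\,|\,t,O)$ in total variation, which tends to $0$ in probability on $\{X\in E\}$. Since the law of $X$ is fixed, we can pass to the limit in (\ref{loc}) for every Borel set $E$. We obtain, for a.e.\ $x$ and all $|\Gamma|<1$,
$$\E\big(R(\Pi,\Gamma)^2\,\big|\,X=x\big)\le2\Delta_x(\Gamma).$$

Hence $R(\Pi,\Gamma)=0$ almost surely when $\Gamma$ is a small multiple of $\Gamma(\omega)$. Thus $O_a$ and $O_b$ are independent given $O'$. Dividing characteristic functions by those of the noises, we see that the law of $v$ given $O'$ is a product for $\eta_0\oplus W$. This law is $e^{-|\Gamma^{-1}v|^2/2}\tau(dv)$ times the exponential of an affine function. So $\tau$ is a product.
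\end{proof}

\begin{proof}[Proof of Proposition \ref{full}]
Let $\nu_x$ be the law of $\eta_0$ given $X_0=x$, and let $F(x)$ be the intersection of the hyperplanes in supp$(\nu_x)$. Almost surely $F(X_1)\subset A_1\eta_0$, and $\eta_0$ has law $\nu_{X_0}$ given $(X_0,h_1)$. Hence $F(X_1)\subset A_1F(X_0)$. By stationarity and ergodicity, equality holds and $\dim F$ is constant. As there is no invariant field, $F=\{0\}$.

Fix a typical value of $(X_0,\Pi)$. Then $\eta_0$ and $W$ are independent, and $W$ keeps its law. By Lemma \ref{nodirac} and $F=\{0\}$, with positive probability $\eta_0$ is a hyperplane $\eta$ such that supp$(\tau)$ lies in no translate of $\eta$. Fix a typical such $\eta$, and a linear form $l$ with kernel $\eta$. Let $e\in W$ satisfy $l(e)=1$.

By Lemma \ref{product}, the conditional measures of $\tau$ on the hyperplanes $\{l=s\}$ are, up to constants, the translates by $se$ of one measure $\tau_e$ on $\eta$. Compare two typical vectors $e,e'$ at two distinct values $s,s'$ in the support of $l\Pi$. We find that translation by $(s-s')(e-e')$ preserves $\tau_{e'}$ up to a constant. The translations with this property form a closed subgroup of $\eta$. A proper closed subgroup lies in countably many affine hyperplanes of $\eta$, and Lemma \ref{diag} b) excludes this when $e$ varies. So all translations in $\eta$ preserve $\tau$ up to a constant.

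It follows that supp$(\tau)$ lies in no affine hyperplane. The argument therefore applies to $\nu_{X_0}$-almost every $\eta$, and these hyperplanes span $V$. Hence $\tau$ has an exponential density, and $\Pi=\N(b,I)$ for a random vector $b$. Since $\E|\xi|^2=d$, we have $b=0$.

Let $\Sigma<I$ and $\Sigma'=(\Sigma^{-1}-I)^{-1}$. By (\ref{loc}), the chain rule and lower semicontinuity,
$$\int\Phi_x(\Sigma)\,d\rho(x)=\lim_j\E\,\I_{\Pi_j}(\Sigma')\ge\I_{\N(0,I)}(\Sigma')=-\tfrac12\log\det\Sigma.$$
With Proposition \ref{Phi} a) and b), this gives $\Phi_x(\Sigma)=-\frac12\log\det\Sigma$ for all $\Sigma$.

Finally, average (\ref{chain}) with respect to $\kappa_j$, for $n=1$ and $r=e^{-t}$. The left side is at most $\En(X)$. The integrand on the right is dominated by $d\log\gamma(A_1)$. Hence $\En(X)\ge-\E\log|\det A_1|=\chi$, and Lemma \ref{upper} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
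Proposition \ref{nofield} gives (i)$\Rightarrow$(iii). Assume (iii). Then $\eta_0$ is not a function of $X_0$, since that function would be an invariant field. So (iv) follows from Proposition \ref{full} and Lemma \ref{factor}. Theorem \ref{gap} gives (iv)$\Rightarrow$(vi), Corollary \ref{gapmix} gives (vi)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. These five properties imply (v), by Corollary \ref{gapmix}. Finally (v)$\Rightarrow$(iv) by Lemmas \ref{factor} and \ref{upper}.
\end{proof}

\section{Explicit criteria for mixing}

\subsection{\sl Laws which are not purely atomic}

Let $Y=(X,\eta)$, with law $\hat\rho$. We check property (iv). We first reduce it to a bound on conditional entropies, and then show that $\hat\rho$ is almost invariant under many small affine maps.

For $0<r'<\infty$, partition $\Gr_{d-1}$ into cells of diameter at most $r'$, such that each ball of radius $r'$ meets a bounded number of cells. For $r'=0$ take the partition into points, and for $r'=\infty$ the trivial partition. Let $\mathcal P=\mathcal P(r,r')$ be its product with the partition of $V$ into cubes of side $r$. With Shannon entropies $\mathsf H$ taken for $\hat\rho$, the quantity
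\begin{equation}\label{part}
\E\big(\mathsf H(\mathcal P\,|\,g_n^{-1}\mathcal P)-\mathsf H(g_n^{-1}\mathcal P\,|\,\mathcal P)\big)
\end{equation}
is the mutual information of $g_n$ and the cell of $Y_n$, conditionally on $\eta_n$ if $r'=0$. It is therefore at most $n\En(X)$, $n\En(Y)$ or $n(\En(Y)-\En(\eta))$, according as $r'=\infty$, $0<r'<\infty$ or $r'=0$.

For each of the two partitions in (\ref{part}), a cell meets at most $C\gamma(S_n)^C$ cells of the other. Letting $r=r'\to0$ shows that $\En(Y)<\infty$. When $r'\to0$, or $r'\in\{0,\infty\}$, the mean of the second term is asymptotically at most
$$C+C\,\E\big(\log^+|S_n|+\log^+|D_{\eta_0}S_n|\big),$$
where $D_\eta S_n$ is the derivative on $\Gr_{d-1}$. By (\ref{contr}) this is bounded uniformly in $n$.

\begin{proof}[Proof of Corollary \ref{diffuse}]
Let $\bar H$ be the Zariski closure of the group generated by supp$(\lambda)$, and $\mathfrak h$ its Lie algebra. Its translations form an invariant subspace. If this subspace were zero, $\bar H$ would be reductive and would fix a point. So $\bar H$ contains all translations, and hence all positive dilations.

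Since $\En(Y)<\infty$, the semigroup $H_0=\{g\in\bar H\ ;\ g\hat\rho\ll\hat\rho\}$ has full $\lambda$-measure, so it is uncountable. The set of pairs $(g,g\hat\rho)$, $g\in H_0$, therefore has a non-isolated point in the separable space $H\times L^1(\hat\rho)$. This gives $u_j\in\bar H\setminus\{{\rm id}\}$ with
\begin{equation}\label{small}
u_j\to{\rm id},\qquad\|u_j\hat\rho-\hat\rho\|_{TV}\to0.
\end{equation}
Approximating densities by continuous ones, we see that $\|u_jm-m\|_{TV}\to0$ for every $m\ll\hat\rho$. So $g^{-1}u_jg$ satisfies (\ref{small}) for each $g\in H_0$, and so does any fixed product of such sequences.

Let $\mathfrak k\subset\mathfrak h$ consist of the elements whose vector field on $\Gr_{d-1}$ vanishes on supp$(\nu)$. It is an ideal, because the Zariski closure of supp$(\nu)$ is $\bar H$-invariant. Write $u_j=\exp\zeta_j$. Let $\zeta'_j$ be the class of $\zeta_j$ in $\mathfrak h/\mathfrak k$, and put $r_j=|\zeta_j|$ and $r_j'=|\zeta'_j|$. Pass to a subsequence along which $r'_j$ is always zero or never zero, and along which
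$$(\zeta_j/r_j,\ \zeta_j'/r_j')\longrightarrow w=(\zeta,\zeta'),$$
with the convention $0/0=0$.

The span $\mathfrak w\subset\mathfrak h\oplus\mathfrak h/\mathfrak k$ of the vectors ${\rm Ad}(g^{-1})w$, $g\in H_0$, is $\bar H$-invariant. For a suitable translation or dilation $g$, the vector ${\rm Ad}(g)w-w$ is a nonzero element of $V\oplus0$. By irreducibility $\mathfrak w\supset V\oplus0$. Evaluate the first component at $x$ and the second at $\eta$. This maps $\mathfrak w$ onto a subspace $\mathfrak w(y)=V\oplus\mathfrak w'(\eta)$ of the tangent space at $y=(x,\eta)$. If $r_j'\ne0$, then $\mathfrak w'(\eta)\neq0$ on a set of positive $\nu$-measure.

Choose a basis $w_i={\rm Ad}(g_i^{-1})w$ of $\mathfrak w$, with $g_i\in H_0$, and a large integer $R$. Put
$$v_j=\prod_i(g_i^{-1}u_jg_i)^{n_i},$$
where the $n_i$ are independent and uniform in $\{1,\dots,RK_j\}$, and $K_j\to\infty$ slowly. Then the law of $v_jY_0$ tends to $\hat\rho$ in total variation. Measure the displacement from $y$ to $v_jy$ in units $K_jr_j$ on $V$ and $K_jr'_j$ on $\Gr_{d-1}$. It converges in law to $R$ times a fixed bounded variable with a bounded density on $\mathfrak w(y)$.

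Take $\mathcal P=\mathcal P(K_jr_j,K_jr_j')$ and fix $g\in H$. Let $j\to\infty$ and then $R\to\infty$. Up to an error depending only on $d$, the entropies of $\mathcal P$ and $g^{-1}\mathcal P$ for the law of $v_jy$ are the differential entropies of the limiting displacement and of its image by $D_yg$. So, for this law,
$$\mathsf H(\mathcal P\,|\,g^{-1}\mathcal P)\ge-\log\big|\det D_yg|_{\mathfrak w(y)}\big|-C-o(1).$$
Conditional entropy is concave in the measure. It is also uniformly continuous in total variation here, since each cell of $g^{-1}\mathcal P$ meets boundedly many cells of $\mathcal P$. By Fatou's lemma and (\ref{contr}), the quantity (\ref{part}) is asymptotically at least
$$n\chi+c'n\,\E\dim\mathfrak w'(\eta_0)-C,$$
with $c'>0$ and $C$ independent of $n$.

Divide by $n$ and let $n\to\infty$. If $r_j'\ne0$, we get $\En(Y)>\chi$. If $r'_j=0$, we get $\En(Y)\ge\chi+\En(\eta)>\chi$. The same argument with $\mathcal P(K_jr_j,\infty)$, where only the displacement in $V$ counts, gives $\En(X)\ge\chi$. So (iv) holds.
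\end{proof}

\subsection{\sl Atomic laws}

\begin{proof}[Proof of Corollary \ref{typical}]
Let $\mathsf H=-\sum p_i\log p_i$. Since $\En(X,\eta)\le\mathsf H$, property (iv) implies (\ref{thr}).

For the converse we apply the transversality method of \cite{So,JPS} to conditional measures. Condition (c) holds for almost every $b=(b_i)$. Let $Y'$ be either constant or $\eta$; it does not depend on $b$. Put $\mathsf H'=\mathsf H-\En(Y')$. Let $(i_0,i_{-1},\dots)$ be the past indices, and $\bar S_n=M_{i_0}\cdots M_{i_{1-n}}$. Given $Y'_0$, the first $k$ indices have probability
$$\prod_{j<k}\PP(i_{-j}\,|\,Y'_{-j})=e^{-k\mathsf H'+o(k)},$$
by the ergodic theorem.

Suppose that two sequences agree in exactly their first $k$ places, followed by $i\ne i'$. The corresponding points of $V$ differ by $\bar S_k\Lambda(b)$, with $\Lambda$ linear. The coefficients of $b_i$ and $b_{i'}$ in $\Lambda$ are $I+E$ and $-I+E'$, where $|E|+|E'|\le2a/(1-a)<2$ and $a=\max|M_i|$. So one of them has a uniformly bounded inverse.

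Let $b$ range over a ball, on which the diameter of supp$(\rho)$ is at most $R$. Let $q_n$ be the mass given to $X_0+\bar S_nU_R$ by the conditional law of $X_0$ given $Y_0'$. Almost surely,
$$\int q_n\,db\le C\sum_{k\le n}e^{-k\mathsf H'+o(k)}\frac{|\det\bar S_n|}{|\det\bar S_k|}\le e^{-n\min(\mathsf H',\chi)+o(n)}.$$
By the Borel--Cantelli lemma and Fubini's theorem, for almost every $b$ the same bound holds almost surely for $q_n$ itself. Once $n$ indices are known, $X_0$ lies in a known subset of $X_0+\bar S_nU_R$. Hence $n(\En(X,Y')-\En(Y'))\ge-\E\log q_n$, and Fatou's lemma gives
$$\En(X,Y')\ge\min(\mathsf H,\ \chi+\En(Y')).$$
The two choices of $Y'$ give (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
We have $L(\mu)\le\frac13\log|M|-\frac23\log2<0$, and the rest of (c) is clear. Condition on all the $A_k$, and let $\phi_n(k)$ be the conditional mean of $e^{2\pi i\langle k,X_n\rangle}$, for $k\in\mathbb Z^2\setminus\{0\}$.

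If $A_n$ is a shear, then $\phi_n(k)=\phi_{n-1}(A_n^Tk)$, and the greatest common divisor of the coordinates of $k$ is unchanged. If $A_n=I/2$, then $\phi_n(k)$ equals $\phi_{n-1}(k/2)$ for $k\in2\mathbb Z^2$ and vanishes otherwise. The second case occurs infinitely often in the past, so $\phi_0(k)=0$.

Thus, given the $A_k$, the point $X_0$ is uniform modulo $\mathbb Z^2$. So $\rho$, and the conditional laws of $X_0$ given $\eta_0$, are absolutely continuous. If $\eta_0$ were a function of $X_0$, uncountably many of its level sets would have positive Lebesgue measure, because $\nu$ has no atom. This is impossible, so (v) holds.
\end{proof}

\section{Appendix: mixing is an open and dense condition}

We say that $\lambda_j\to\lambda$ if the convergence is weak and the moments in property 3) are bounded for some $\varepsilon>0$. This is implied by convergence in the topology $\mathcal W(H)$ of \cite{GL}.

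\begin{thm}
If $\lambda$ satisfies (c) and is mixing, and $\lambda_j\to\lambda$, then $\lambda_j$ is mixing for large $j$. Every law satisfying (c) is a limit of finitely supported mixing laws.
\end{thm}

\begin{proof}
For small $s$, choose $m$ such that
$$\E|S_m|^s<1,\qquad\sup_{\eta\ne\eta'}\E\Big(\frac{d(S_m\eta,S_m\eta')}{d(\eta,\eta')}\Big)^s<1.$$
With $g=S_m^{-T}$, the ratio of distances equals $|(\wedge^2g)v|/(|g\xi|\,|g\xi'|)$ for unit vectors $\xi,\xi'$ and a unit bivector $v$. This expression is jointly continuous and at most $\gamma(S_m)^4$. So both inequalities hold uniformly for $\lambda_j$, for large $j$. By submultiplicativity, (\ref{contr}) then holds with constants independent of $j$.

The laws of $(X_0,\eta_0)$ under $\lambda_j$ are consequently tight, and they converge to $\hat\rho$ by uniqueness of the stationary measure. We have $\chi_j\to\chi$, and $\liminf\En_j(X)\ge\En(X)=\chi$ by lower semicontinuity. By (iv), some bounded Lipschitz $\psi$ gives a normalized function with $\langle\hat\varphi\rangle>\chi$. Its normalizations for $\lambda_j$ are uniformly bounded, and their means converge to $\langle\hat\varphi\rangle$. Hence Theorem \ref{gap} and Corollary \ref{gapmix} apply to $\lambda_j$ for large $j$.

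For the second assertion, add a small independent Gaussian vector to $B_1$. The new law is mixing by Corollary \ref{diffuse}. By the first assertion, so are its sufficiently fine finitely supported approximations.
\end{proof}

\end{document}
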